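\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\Sg{\Sigma}
\def\cH{{\cal H}}
\def\cJ{\widetilde{\cal J}}
\def\cP{{\cal P}}
\def\cN{{\cal N}}
\def\Sp{{\rm Sp}}
\def\ep{\varepsilon}
\def\hb{\hfill$\Box$\medskip}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\ }

\title{A short proof of two stability theorems for closed characteristics\\
on compact convex hypersurfaces in $\R^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $\Sg\subset\R^6$ be a compact convex hypersurface with finitely many
geometrically distinct closed characteristics. W.~Wang showed that two of them have
irrational mean indices, and that two of them are elliptic if their total number is
three. We derive both theorems from one short proposition, without the common index
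jump theorem and without a case analysis by symplectic normal forms. The second
theorem is obtained in the more general form due to Hu and Ou.}
\end{abstract}

\section{Introduction and main results}

Let $\cH(2n)$ be the set of compact $C^3$ hypersurfaces $\Sg\subset\R^{2n}$ that bound a
strictly convex region containing the origin in its interior. As usual, strict convexity
means that the second fundamental form is definite. For $y\in\Sg$ let $N_\Sg(y)$ be the
outward normal vector with $N_\Sg(y)\cdot y=1$, and let $J$ be the standard symplectic
matrix. A {\it closed characteristic} $(\tau,y)$ is a solution on $\Sg$ of
\begin{equation}\label{1.1}
\dot y=JN_\Sg(y),\qquad y(\tau)=y(0),\qquad \tau>0 .
\end{equation}
It is {\it prime} if $\tau$ is its least period, and its $m$-th iterate is
$y^m=(m\tau,y)$. Closed characteristics with different images are {\it geometrically
distinct}, and $\cJ(\Sg)$ is the set of these images.

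Let $j$ be the gauge function of $\Sg$ and put $H=\frac23 j^{3/2}$, so that $H'=N_\Sg$
on $\Sg$. Linearizing $\dot y=JH'(y)$ along $(\tau,y)$ gives a path
$\gamma_y:[0,\tau]\to\Sp(2n)$ starting at the identity. The eigenvalues of
$\gamma_y(\tau)$ are the {\it Floquet multipliers} of $y$, and $y$ is {\it elliptic} if
they all have modulus one. We write $i(y^m)$ and $\nu(y^m)$ for the Ekeland index and
nullity \cite{Eke}. The {\it mean index} is $\hat i(y)=\lim_{m\to\infty}i(y^m)/m$.

Closed characteristics exist by the work of Rabinowitz \cite{Rab} and Weinstein
\cite{Wei}. For their number see \cite{EkH,LoZ,WHL} and the paper \cite{CGG} of
\c{C}ineli, Ginzburg and G\"urel, where the lower bound $n$ is proved for smooth $\Sg$.

Concerning stability, suppose that $\cJ(\Sg)$ is finite. In 2002 Long and Zhu \cite{LoZ}
found one elliptic closed characteristic, and $[n/2]$ closed characteristics with
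irrational mean indices. For $n=3$, Wang \cite{Wan1} raised the second number to two, and
found two elliptic closed characteristics when $^\#\cJ(\Sg)=3$. Hu and Ou \cite{HuO} then
obtained two elliptic ones for all $n\ge2$ under the finiteness assumption alone. In 2025
Wang \cite{Wan2} obtained $[(n+1)/2]$ irrational mean indices for dynamically convex
hypersurfaces. Further results on ellipticity, under additional hypotheses, are in
\cite{LLW,LiO}. The purpose of this paper is to give a simpler proof of the following two
theorems.

\hd{Theorem 1.1.} (Wang \cite{Wan1}) {\it If $\Sg\in\cH(6)$ and $\cJ(\Sg)$ is finite, then
at least two geometrically distinct closed characteristics on $\Sg$ have irrational mean
indices.}

\hd{Theorem 1.2.} (Wang \cite{Wan1}, Hu--Ou \cite{HuO}) {\it If $\Sg\in\cH(2n)$, $n\ge2$,
and $\cJ(\Sg)$ is finite, then at least two geometrically distinct closed characteristics
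on $\Sg$ are elliptic. In particular this holds when $n=3$ and $^\#\cJ(\Sg)=3$.}

\medskip
The proofs in \cite{Wan1} build on the stability theorems and the common index jump theorem
of \cite{LoZ}. They also require a comparison of two dual action functionals, a discussion
of four families of normal forms, and a computation with the Morse inequalities. The proof
in \cite{HuO} uses a refined form of the common index jump theorem and a count of normal
form blocks. The proof of Theorem 1.1 in \cite{Wan2} uses equivariant symplectic homology
and the theorem on symplectically degenerate maxima of \cite{GHHM}.

None of these is needed here. We quote two pieces of background, both of which \cite{Wan1}
also uses. One is the Morse theory of Wang, Hu and Long \cite{WHL}, including their mean
index identity. The other is Bott's iteration formula with the basic properties of the
indices \cite{Eke,Lon}. The argument rests on an exact formula, (\ref{3.2}) below, for the
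highest degree in which an iterate can have a nonzero critical module. Applied in two
consecutive even degrees, it produces an elliptic closed characteristic with irrational
mean index, one of whose iterates has a nonzero critical module in this highest degree. For
$n=3$ all its critical modules then lie in even degrees. So its term in the mean index
identity is irrational, and Theorem 1.1 follows. Reversing one sign gives Theorem 1.2.

Several of the ideas are borrowed. The minimax construction goes back to Ekeland and Hofer
\cite{EkH}, and its form with critical modules appears in \cite{Wan1}, as does the use of
the mean index identity for Theorem 1.1. Recurrence on a torus, the ordering by mean index,
the ellipticity of the orbit in the upper of the two degrees and the reversal of sign come
from \cite{LoZ}; see also Ginzburg and G\"urel \cite{GiG}. The ellipticity of the orbit in
the lower degree is the key observation of \cite{HuO}. Lemma 3.1 is a rearrangement of the
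iteration formulae of Long \cite{Lon}. What we add is the direct derivation of these steps
from (\ref{3.2}), and the observation that the orbit they produce has positive average Euler
characteristic. This observation removes the case analysis.

Section 2 recalls the Morse theory and constructs the minimax sequence. The theorems are
proved in Section 3. We write $[x]$ and $\{x\}$ for the integer and fractional parts of
$x\in\R$, and $\langle x\rangle$ for the number in $(-\frac12,\frac12]$ congruent to $x$
modulo $1$. Homology and cohomology have rational coefficients. The $S^1$-equivariant
theories are those of Borel, and $\eta$ generates $H^2_{S^1}({\rm pt})$.

\section{Equivariant Morse theory for closed characteristics}

From now on $n\ge2$, $\Sg\in\cH(2n)$, and $\cJ(\Sg)$ is finite. Choose one prime closed
characteristic for each element of $\cJ(\Sg)$, and call the resulting finite set $\cP$. Up to
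a time shift, every closed characteristic is $y^m$ with $y\in\cP$ and $m\in\N$. We put
$$ \bar i(y^m)=i(y^m)+\nu(y^m)-1 . $$
The index $i(y^m)$ is nonnegative and nondecreasing in $m$, and $\hat i(y)>2$
(\cite{Eke}, Theorems I.4.6 and I.7.7).

For large $a$ let $\varphi_a$ be the convex function of \cite{WHL}, Propositions 2.2 and 2.4,
and let $G_a$ be the Fenchel transform of $a\,\varphi_a\circ j$. Let $E$ be the Hilbert space
of $u\in L^2(\R/\Z,\R^{2n})$ with mean zero, and let $\Pi u$ be the primitive of $u$ with mean
zero. The dual action functional
$$ \Psi_a(u)=\int_0^1\Big(\frac12Ju\cdot\Pi u+G_a(-Ju)\Big)dt,\qquad u\in E, $$
is invariant under the action of $S^1$ by time shifts. Write
$\Lambda^c=\{\Psi_a\le c\}$.

\hd{Proposition 2.1.} (\cite{WHL}, Propositions 2.4--2.9 and the proof of 2.9) {\it The
functional $\Psi_a$ is $C^{1,1}$, is bounded below, and satisfies the Palais--Smale condition.
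Its nonzero critical orbits correspond bijectively to the iterates $y^m$, $y\in\cP$, of period
less than $a$. The critical value is a negative, strictly increasing function of the period.
There is a constant $b$, independent of $a$, such that $G_a(w)\le b|w|^2/a$ for $w$ in a
neighborhood of $0$ depending on $a$.}

\medskip
Let $S^1\cdot u$ be the critical orbit corresponding to $y^m$, let $c=\Psi_a(u)$, and let $\cN$
be a small invariant tubular neighborhood of $S^1\cdot u$. The {\it critical modules} of $y^m$
are
\begin{equation}\label{2.1}
C_q(y^m)=H_q^{S^1}\big(\Lambda^c\cap\cN,\ (\Lambda^c\setminus S^1\cdot u)\cap\cN\big).
\end{equation}
They are finite dimensional and independent of $a$ (\cite{WHL}, Section 3). The next
proposition collects the standard Gromoll--Meyer properties.

\hd{Proposition 2.2.} {\it Let $y\in\cP$ and $m,p\in\N$.

{\rm (i)} $C_q(y^m)=0$ unless $i(y^m)\le q\le\bar i(y^m)$.

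{\rm (ii)} If $C_q(y^m)\ne0$ for $q=\bar i(y^m)$, then $C_q(y^m)=0$ for all other $q$.

{\rm (iii)} If $\nu(y^{pm})=\nu(y^m)$ and $i(y^{pm})-i(y^m)$ is even, then
$C_{q+i(y^{pm})}(y^{pm})\cong C_{q+i(y^m)}(y^m)$ for all $q$.}

\medskip
Indeed, by Proposition 3.10 of \cite{WHL}, $C_{q+i(y^m)}(y^m)$ is an eigenspace in the $q$-th
critical group of an isolated critical point on a manifold of dimension $\nu(y^m)-1$. The
eigenvalue is $(-1)^{i(y^m)-i(y)}$, for a generator of $\Z_m$. This gives (i). It also gives (ii),
since the top critical group is nonzero only at a local maximum (\cite{MaW}, Corollary 8.4).
Lemma 3.12 of \cite{WHL} says that these eigenspaces agree for $y^m$ and $y^{pm}$ when the
nullities agree, which is (iii).

\hd{Theorem 2.3.} (\cite{WHL}, Proposition 3.13 and Theorem 1.2) {\it For $y\in\cP$ the integers
$\chi(y^m)=\sum_q(-1)^q\dim C_q(y^m)$ are periodic in $m$. Their averages $\hat\chi(y)\in\Q$
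satisfy}
\begin{equation}\label{2.2}
\sum_{y\in\cP}\frac{\hat\chi(y)}{\hat i(y)}=\frac12 .
\end{equation}

We carry out the minimax construction directly for $\Psi_a$, so that no second functional is
needed.

\hd{Proposition 2.4.} {\it There are closed characteristics $z_0,z_1,z_2,\dots$ with strictly
increasing periods such that $C_{2k}(z_k)\ne0$ for all $k$.}

\hd{Proof.} Fix $K\in\N$ and a large $a>4\pi(K+1)b$. Let $V\subset E$ consist of the functions
$\sum_{l=1}^{K+1}e^{2\pi ltJ}\xi_l$ with $\xi_l\in\R^{2n}$. For small $u\in V$,
$$ \Psi_a(u)\le\Big(-\frac1{4\pi(K+1)}+\frac ba\Big)\|u\|_{L^2}^2 . $$
So $\Psi_a<0$ on a small sphere $S\subset V$ centered at $0$. The circle acts on $V$ with nonzero
weights, hence $H^*_{S^1}(S)=\Q[\eta]/(\eta^{n(K+1)})$. Therefore the numbers
$$ c_k=\inf\{c\mid \eta^k\ne0\ \hbox{in}\ H^*_{S^1}(\Lambda^c)\},\qquad 0\le k\le K, $$
are finite and negative.

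Let $c=c_k$. Choose $\ep\in(0,-c)$ so that $[c-\ep,c+\ep]$ contains no critical value other than
possibly $c$. The class $\eta^k$ vanishes on $\Lambda^{c-\ep}$ but not on $\Lambda^{c+\ep}$. It is
thus the image of a nonzero class $\xi\in H^{2k}_{S^1}(\Lambda^{c+\ep},\Lambda^{c-\ep})$. By the
equivariant deformation lemma and excision (see \cite{Cha}, Chapter I), the $\Q[\eta]$-module
$H^*_{S^1}(\Lambda^{c+\ep},\Lambda^{c-\ep})$ is the direct sum of the equivariant cohomologies of
the pairs in (\ref{2.1}), taken over the critical orbits at level $c$. Hence one of these orbits,
which we call $z_k$, has $C_{2k}(z_k)\ne0$.

Each $\cN$ retracts equivariantly onto an orbit $S^1/\Z_m$, and $H^2_{S^1}(S^1/\Z_m)=0$. So $\eta$
acts as zero on every summand, and $\eta\xi=0$. It follows that $\eta^{k+1}$ vanishes on
$\Lambda^{c+\ep}$, whence $c_{k+1}>c_k$ if $k<K$. By Proposition 2.1, the periods of
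$z_0,\dots,z_K$ increase strictly.

Finally, for each $k$ only finitely many iterates have $C_{2k}\ne0$, because $i(y^m)\to\infty$ as
$m\to\infty$. A diagonal argument as $K\to\infty$ gives the infinite sequence. \hb

\section{Proofs of the main theorems}

We first recall the facts from index theory that we use. Let $(\tau,y)\in\cP$ and
$M=\gamma_y(\tau)$. For $t\in\R/\Z$ and $\omega=e^{2\pi\sqrt{-1}t}$, let
$f(t)=i_\omega(\gamma_y)\in\Z$ be Long's $\omega$-index, and let
$\nu(t)=\dim_\C\ker(M-\omega I)$. Both functions are even, and $f$ is locally constant away from
the finite set where $\nu\ne0$. The splitting numbers are $S^\pm(t)=f(t\pm0)-f(t)$. They satisfy
$0\le S^\pm\le\nu$ (\cite{Lon}, Section 9.1).

\begin{itemize}
\item[(I1)] Bott's formula (\cite{Lon}, Theorems 9.2.1 and 15.1.1):
$$ i(y^m)+n=\sum_{mt=0}f(t),\qquad \nu(y^m)=\sum_{mt=0}\nu(t), $$
where the sums run over $t\in\R/\Z$.

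\item[(I2)] $M$ is symplectically conjugate to the direct sum of
$N=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and some $M'\in\Sp(2n-2)$
(\cite{Lon}, Lemma 15.2.4). The sum $(\nu-S^+)(t)+(\nu-S^-)(t)$ is at most the algebraic
multiplicity of $\omega$ as an eigenvalue of $M'$. Indeed, the two numbers $\nu-S^\pm$ are additive
under direct sums and vanish for $N$. For any symplectic matrix they are bounded by the two Krein
type numbers of $\omega$, whose sum is the algebraic multiplicity (\cite{Lon}, Section 9.1).

\item[(I3)] If $\nu(t)=0$, then $(-1)^{f(t)}$ is the sign of the real number
$(-\bar\omega)^n\det(M-\omega I)$. This follows from the definition of $i_\omega$ as an
intersection number with the zero set of that function (\cite{Lon}, Chapter 5, or \cite{LoZ},
Definition 1.2).
\end{itemize}

Below, a {\it list} may have repeated entries, and $|A|$ is the length of the list $A$.

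\hd{Lemma 3.1.} {\it For each $y\in\cP$ there are finite lists $A(y)$, $B(y)$ of numbers in $[0,1)$
such that $h(y):=n-1-|A(y)|\ge0$ and, for all $m\in\N$,
\begin{align}
i(y^m)&=m\,\hat i(y)-n-|B(y)|+2\sum_{\beta\in B(y)}\{m\beta\},\label{3.1}\\
\bar i(y^m)&=m\,\hat i(y)-2-h(y)-2\sum_{\alpha\in A(y)}\{m\alpha\}.\label{3.2}
\end{align}
If $h(y)=0$, then the eigenvalues of $M'$ are the numbers $e^{\pm2\pi\sqrt{-1}\alpha}$,
$\alpha\in A(y)$. In that case $y$ is elliptic, and $\bar i(y^m)$ is even for all $m$.}

\hd{Proof.} Let $g:\R/\Z\to\Z$ be an even, upper semicontinuous step function. Let $L$ be the list
in which $\lambda\in[0,1)$ occurs $g(\lambda)-g(\lambda+0)$ times. Let $\kappa_\lambda(t)$ be the
number of points of $[-\lambda,\lambda]$ congruent to $t$ modulo $1$. Then
$g-\sum_{\lambda\in L}\kappa_\lambda$ is even and right continuous, so it is continuous and equals a
constant $r\in\Z$. Consequently
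\begin{equation}\label{3.3}
\sum_{mt=0}g(t)=mr+\sum_{\lambda\in L}(2[m\lambda]+1)
=m\Big(r+2\sum_{\lambda\in L}\lambda\Big)+|L|-2\sum_{\lambda\in L}\{m\lambda\}.
\end{equation}
Since $0\le S^\pm\le\nu$, this applies to $g=-f$ and to $g=f+\nu$. Call the two lists $B(y)$ and
$A(y)$ respectively. Then (I1) gives (\ref{3.1}) and (\ref{3.2}), the coefficient of $m$ being
identified by letting $m\to\infty$.

From now on take $g=f+\nu$. The number $e^{2\pi\sqrt{-1}t}$ occurs among the
$e^{\pm2\pi\sqrt{-1}\alpha}$, $\alpha\in A(y)$, exactly
$$ (\nu-S^+)(t)+(\nu-S^+)(-t)=(\nu-S^+)(t)+(\nu-S^-)(t) $$
times. By (I2), these $2|A(y)|$ numbers are among the $2n-2$ eigenvalues of $M'$, counted with
multiplicity. So $h(y)\ge0$, and if $h(y)=0$ they are all the eigenvalues of $M'$.

Suppose $h(y)=0$, and let $e$ be the number of nonzero entries of $A(y)$. For small $t>0$ we have
$f(t)=g(t)=r+e$, while
$$ (-\bar\omega)^n\det(M-\omega I)
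=(2-2\cos2\pi t)\prod_{\alpha\in A(y)}(2\cos2\pi\alpha-2\cos2\pi t) $$
has sign $(-1)^e$. By (I3), $r$ is even. Hence
$\bar i(y^m)=mr+2\sum_{\alpha}[m\alpha]-2$ is even. \hb

The next lemma is known (\cite{LoZ}, Lemma 3.1; compare \cite{GiG}, Theorem 6.4). We include its
short proof. Note that $\hat i(y^m)=m\,\hat i(y)$.

\hd{Lemma 3.2.} {\it The sequence of Proposition 2.4 satisfies $\hat i(z_k)<\hat i(z_{k+1})$ for all
large $k$.}

\hd{Proof.} Since $i(z_k)\le2k\le\bar i(z_k)$, Lemma 3.1 gives $\hat i(z_k)=2k+O(1)$. Let $\rho_k$ be
the period of $z_k$ divided by $\hat i(z_k)$. This ratio is unchanged by iteration, so it takes only
finitely many values. As the periods increase,
$\rho_{k+1}/\rho_k>\hat i(z_k)/\hat i(z_{k+1})$, and the right side tends to $1$. Thus $\rho_k$ is
eventually nondecreasing, and so eventually constant. From then on $\hat i(z_k)$ is proportional to
the period. \hb

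Fix $\delta>0$ so small that the following hold for every $y\in\cP$:
\begin{itemize}
\item[(a)] $(1+2|A(y)|+2|B(y)|)\,\delta<1$ and $\delta<\hat i(y)-2$;
\item[(b)] $\delta<\beta<1-\delta$ for every nonzero $\beta\in B(y)$;
\item[(c)] $\delta<1/q$ whenever $q$ is the denominator of a rational number among $\hat i(y)$ and the
entries of $A(y)$.
\end{itemize}

\hd{Definition 3.3.} An even integer $d>0$ is a {\it return} if for every $y\in\cP$ there is
$m_y\in\N$ such that $\ep_y:=m_y\hat i(y)-d$ satisfies $|\ep_y|<\delta$, and
$|\langle m_y\lambda\rangle|<\delta$ for all $\lambda$ in $A(y)$ and $B(y)$.

\hd{Lemma 3.4.} {\it There are arbitrarily large returns. If $y\in\cP$ has irrational mean index, there
are arbitrarily large returns with $\ep_y<0$.}

\hd{Proof.} Consider the point $v$ of a torus $\R^p/\Z^p$ whose coordinates are the numbers
$2/\hat i(x)$ and $2\lambda/\hat i(x)$, for $x\in\cP$ and $\lambda$ in $A(x)$ or $B(x)$. Given
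$T\in\N$, put $d=2T$ and let $m_x$ be the integer nearest to $d/\hat i(x)$. Then
$$ \ep_x=-\hat i(x)\,\langle 2T/\hat i(x)\rangle,\qquad
m_x\lambda=2T\lambda/\hat i(x)-\lambda\,\langle 2T/\hat i(x)\rangle . $$
So there is a small symmetric open neighborhood $O$ of $0$ such that $2T$ is a return whenever
$Tv\in O$. By Dirichlet's approximation theorem there are integers $T_l\to\infty$ with $T_lv\to0$.
This proves the first claim.

Now fix $T\in\N$ with $Tv\in O$. For large $l$ both numbers $2(T_l\pm T)$ are returns, and their values
of $\ep_y$ tend to $\mp\hat i(y)\langle2T/\hat i(y)\rangle$. If $\hat i(y)$ is irrational, one of these
two limits is negative. \hb

Both theorems follow from the next proposition.

\hd{Proposition 3.5.} {\it Let $d$ be a sufficiently large return.

{\rm (i)} Some elliptic $x\in\cP$ has $\ep_x\ge0$.

{\rm (ii)} Some $y\in\cP$ has $\hat i(y)\notin\Q$, $h(y)=0$, and $C_q(y^{m_y})\ne0$ for
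$q=\bar i(y^{m_y})$.}

\hd{Proof.} Take any $y\in\cP$ and write $m=m_y$. Let $s(y)$ be the number of $\alpha\in A(y)$ with
$\langle m\alpha\rangle<0$. By (\ref{3.2}), and by (\ref{3.1}) together with (b),
\begin{align*}
\bar i(y^m)&=d-2-h(y)-2s(y)+\Big(\ep_y-2\sum_{\alpha\in A(y)}\langle m\alpha\rangle\Big),\\
i(y^{m+1})&=d+i(y)+\Big(\ep_y+2\sum_{\beta\in B(y)}\langle m\beta\rangle\Big).
\end{align*}
The two expressions in large parentheses are integers. By (a) their absolute values are less than $1$,
so they vanish. In particular
\begin{equation}\label{3.4}
\bar i(y^{m_y})=d-2-h(y)-2s(y),\qquad\hbox{and}\qquad \ep_y<0\ \Longrightarrow\ s(y)\ge1 .
\end{equation}
For $l>m$ we get $i(y^l)\ge i(y^{m+1})\ge d$. For $l<m$, (\ref{3.2}) and (a) give
$\bar i(y^l)\le(m-1)\hat i(y)-2<d-4$. So $y^{m_y}$ is the only iterate of $y$ that can have a nonzero
critical module in degree $d-2$ or $d-4$.

It follows that $z_{d/2-1}=x^{m_x}$ and $z_{d/2-2}=w^{m_w}$ for some $x,w\in\cP$. Thus
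$$ C_{d-2}(x^{m_x})\ne0,\qquad C_{d-4}(w^{m_w})\ne0,\qquad \ep_w<\ep_x, $$
the inequality being Lemma 3.2. Since $\bar i(x^{m_x})\ge d-2$, (\ref{3.4}) forces $h(x)=s(x)=0$,
$\bar i(x^{m_x})=d-2$ and $\ep_x\ge0$. This proves (i).

If $\ep_x>0$, take $y=x$. Otherwise $\ep_w<0$, so $s(w)\ge1$. Since $\bar i(w^{m_w})\ge d-4$,
(\ref{3.4}) forces $h(w)=0$ and $\bar i(w^{m_w})=d-4$, and we take $y=w$. In both cases
$0<|\ep_y|<\delta$, so $\hat i(y)$ is irrational by (c). This proves (ii). \hb

\hd{Proof of Theorem 1.1.} Let $n=3$. Take a large return, and let $y$ and $m=m_y$ be as in
Proposition 3.5(ii). Then $A(y)$ has two entries $\alpha_1,\alpha_2$. By (\ref{3.2}),
$\hat i(y)-2\alpha_1-2\alpha_2$ is an integer, so we may assume that $\alpha_1$ is irrational. We claim
that for every $l\in\N$ the critical modules of $y^l$ vanish outside the degree $\bar i(y^l)$, which is
even by Lemma 3.1.

If $l\alpha_2\notin\Z$, then no eigenvalue of $M'$ is an $l$-th root of unity. So $\nu(y^l)=1$, and the
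claim follows from Proposition 2.2(i).

If $l\alpha_2\in\Z$, then $\alpha_2$ is rational, and $m\alpha_2\in\Z$ by (c). The only Floquet
multipliers of $y$ that are roots of unity are $1$ and $e^{\pm2\pi\sqrt{-1}\alpha_2}$. By (I1), the
iterates $y^l$, $y^{lm}$ and $y^m$ therefore have the same nullity. Their indices have the same parity,
because $\bar i$ is always even. By Proposition 2.2(iii), their critical modules agree after the shift
by the index. By Proposition 2.2(ii), those of $y^m$ vanish outside the degree $\bar i(y^m)$. The claim
follows.

Hence $\chi(y^l)\ge0$ for all $l$, and $\chi(y^m)>0$. By periodicity, $\hat\chi(y)$ is a positive
rational number, so $\hat\chi(y)/\hat i(y)$ is irrational. Then some other term of (\ref{2.2}) is
irrational too, and the corresponding element of $\cP$ has irrational mean index. \hb

\hd{Proof of Theorem 1.2.} Proposition 3.5(ii) and Lemma 3.1 give an elliptic $y\in\cP$ with irrational
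mean index. By Lemma 3.4 there is a large return with $\ep_y<0$. For this return, Proposition 3.5(i)
gives an elliptic $x\in\cP$ with $\ep_x\ge0$. Thus $x\ne y$. \hb

\begin{thebibliography}{GHHM}

\bibitem[Cha]{Cha} K.-C. Chang, {\it Infinite Dimensional Morse Theory and Multiple Solution Problems},
Birkh\"auser, Boston, 1993.

\bibitem[CGG]{CGG} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, Closed orbits of dynamically convex
Reeb flows: towards the HZ- and multiplicity conjectures, arXiv:2410.13093.

\bibitem[Eke]{Eke} I. Ekeland, {\it Convexity Methods in Hamiltonian Mechanics}, Springer, Berlin, 1990.

\bibitem[EkH]{EkH} I. Ekeland and H. Hofer, Convex Hamiltonian energy surfaces and their periodic
trajectories, {\it Comm. Math. Phys.} 113 (1987), 419--469.

\bibitem[GiG]{GiG} V. L. Ginzburg and B. Z. G\"urel, Lusternik--Schnirelmann theory and closed Reeb
orbits, {\it Math. Z.} 295 (2020), 515--582.

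\bibitem[GHHM]{GHHM} V. L. Ginzburg, D. Hein, U. L. Hryniewicz and L. Macarini, Closed Reeb orbits on the
sphere and symplectically degenerate maxima, {\it Acta Math. Vietnam.} 38 (2013), 55--78.

\bibitem[HuO]{HuO} X. Hu and Y. Ou, Stability of closed characteristics on compact convex hypersurfaces
in $\R^{2n}$, {\it J. Fixed Point Theory Appl.} 19 (2017); arXiv:1405.4057.

\bibitem[LLW]{LLW} X. Li, H. Liu and W. Wang, Two irrationally elliptic closed orbits of Reeb flows on the
boundary of star-shaped domain in $\R^{2n}$, arXiv:2510.06597.

\bibitem[LiO]{LiO} L. Liu and Y. Ou, Three elliptic closed characteristics on the non-degenerate compact
convex hypersurfaces in $\R^6$, arXiv:2603.12656.

\bibitem[Lon]{Lon} Y. Long, {\it Index Theory for Symplectic Paths with Applications}, Progress in Math.
207, Birkh\"auser, Basel, 2002.

\bibitem[LoZ]{LoZ} Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in
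$\R^{2n}$, {\it Ann. of Math.} 155 (2002), 317--368.

\bibitem[MaW]{MaW} J. Mawhin and M. Willem, {\it Critical Point Theory and Hamiltonian Systems}, Springer,
New York, 1989.

\bibitem[Rab]{Rab} P. H. Rabinowitz, Periodic solutions of Hamiltonian systems, {\it Comm. Pure Appl.
Math.} 31 (1978), 157--184.

\bibitem[Wan1]{Wan1} W. Wang, Stability of closed characteristics on compact convex hypersurfaces in
$\R^6$, {\it J. Eur. Math. Soc.} 11 (2009), 575--596.

\bibitem[Wan2]{Wan2} W. Wang, On the mean indices of closed characteristics on dynamically convex
star-shaped hypersurfaces in $\R^{2n}$, arXiv:2506.04546.

\bibitem[WHL]{WHL} W. Wang, X. Hu and Y. Long, Resonance identity, stability, and multiplicity of closed
characteristics on compact convex hypersurfaces, {\it Duke Math. J.} 139 (2007), 411--462. Statements are
numbered as in arXiv:math/0701608.

\bibitem[Wei]{Wei} A. Weinstein, Periodic orbits for convex Hamiltonian systems, {\it Ann. of Math.} 108
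(1978), 507--518.

\end{thebibliography}

\end{document}
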